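# Why Are Optimal Inspections Periodic or Delayed and Random? A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal uses costly inspections to keep an agent working on a project that may end in a breakthrough or a breakdown. Ball and Knoepfle show that the cheapest policy is periodic when the breakdown rate lies below a threshold. Above the threshold, it consists of a pause, an atom, and a constant hazard rate. This note gives a short proof of the whole theorem, including uniqueness and the minimum gap between inspections. One identity expresses the agent's gain from any deviation through his accumulated shirking time. One pointwise comparison of survival functions then establishes optimality in every regime. The same approach covers perfect inspections.

## 1 Introduction

An inspector can announce her visits or keep them secret. Ball and Knoepfle (2023), hereafter BK, determine which is cheaper when inspections uncover evidence of past shirking. Their main result, Theorem 3 below, allows shirking to go undetected. Its difficulty is that the principal can choose any distribution of dates, and the agent can respond with any pattern of work.

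BK's proof solves three relaxed problems, selected with the help of an auxiliary cutoff. It uses concavification, a Lagrangian, and a bound on the zeros of exponential sums. To rule out the remaining deviations, it combines an exchange argument, approximation by step functions, a Hamilton–Jacobi–Bellman (HJB) equation, and a second-derivative test.

The proof given here rests on two observations.

First, the agent's incentives are governed by one ratio: the benefit of shirking for a total time $m$, divided by the resulting exposure to punishment. This ratio determines both the period of the periodic policy and the atom of the random policy. All deviations are ruled out together, by one inequality for the periodic policy and one further integration by parts for the random policy.

Second, the principal's problem is easiest in terms of the discounted probability that the next inspection has not yet occurred. She maximizes the integral of this function, and each deviation restricts a weighted integral of it. A candidate is optimal as soon as a suitable weight crosses a constant level from below. Checking the crossing requires only monotonicity and one explicit identity.

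Section 2 gives the model. Section 3 treats a single announced inspection, and Section 4 reduces the problem to one cycle. Sections 5 and 6 state the results for perfect and imperfect inspections, and Section 7 concludes. Appendix A contains the proofs. No result of BK is assumed.

### 1.1 Related literature

The model and Theorems 1–3 are due to BK, and the numbering follows the revised version of their paper. Theirs is the only earlier proof that I know.

Several ideas below also come from BK. They introduce the one-cycle formulation, identify the binding deviations, and observe that the agent prefers to shirk early. They combine constraints using an atom and a density, and in the random regime my combination equals theirs up to scale. They too obtain uniqueness by differentiating binding constraints. The integration by parts in (12) is a counterpart of their affine value function. The contribution here is the shorter route through these ideas.

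The comparison in Lemma 1 is the argument of Neyman and Pearson (1933), known in analysis as the bathtub principle (Lieb and Loss, 2001, Theorem 1.14). The averaging step in Lemma 2 is the monotone form of l'Hôpital's rule.

A pause followed by an atom and a constant hazard rate appears earlier in Varas, Marinovic, and Skrzypacz (2020), where inspections also have informational value. Cetemen, Kim, Li, and Taylor (2026) study a different timing problem, with a single review and bounded payments.

## 2 Model

### 2.1 Setting

**Environment.** At each time $t\ge0$, the agent privately works ($a_t=1$) or shirks ($a_t=0$). The project ends at rate $\lambda_G\ge 0$ during work (a breakthrough) and at rate $\lambda_B\ge0$ during shirking (a breakdown). Both players discount at rate $r>0$. Write
$$
\lambda_1=\lambda_G+r,\qquad \lambda_0=\lambda_B+r,\qquad \kappa=\lambda_0-\lambda_1,\qquad m_t=\int_0^t(1-a_s)\,ds .
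$$
The discount factor, adjusted for the project's survival, is $D_t(a)=e^{-\lambda_1t-\kappa m_t}\le e^{-rt}$.

**Inspection technology.** Shirking creates hidden, permanent evidence at rate $\delta$. An inspection at time $t$ therefore finds nothing with probability $p_t(a)=e^{-\delta m_t}$. If it finds evidence, the agent is dismissed and receives $0$. Inspections are *imperfect* if $\delta<\infty$. They are *perfect* if $\delta=\infty$, meaning that $p_t(a)=\mathbf 1\{m_t=0\}$.

**Payoffs.** Action $i$ gives the agent the flow $u_i$, which includes the expected payoff from breakthroughs and breakdowns. Without inspections, taking action $i$ forever is worth $U_i=u_i/\lambda_i$. Each inspection costs the principal $1$. BK's two standing assumptions are maintained throughout.

**Assumption 1.** $U_0>U_1>0$.

**Assumption 2.** $\delta>c$, where $c:=\lambda_0(U_0-U_1)/U_1$.

### 2.2 Principal's problem

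A policy is a sequence of random dates $0=T_0<T_1<T_2<\cdots$. The agent sees only past inspections. His strategy $A$ thus selects at each $T_{n-1}$, as a function of the dates so far, a right-continuous path $a^n$ to follow until the next inspection. His payoff is
$$
U(A)=\mathbb E\sum_{n\ge1}p_{T_{n-1}}(A)\int_{T_{n-1}}^{T_n}D_t(A)\,u_{A_t}\,dt .
$$
A policy is *optimal* if it minimizes $\mathbb E\sum_{n\ge1} e^{-\lambda_1T_n}$ among the policies under which always working is a best response.

## 3 Warm-up: One announced inspection

Suppose that there is an inspection at time $t$ and that passing it is worth $U_1$. In units of $U_1$, the gain from following $a$ instead of working is
$$
G(a,t)=\frac1{U_1}\int_0^tD_s(a)u_{a_s}\,ds+p_t(a)D_t(a)-1 .
$$
Substituting $1=D_t(a)+\int_0^t\lambda_{a_s}D_s(a)\,ds$ gives
$$
G(a,t)=c\int_0^te^{-\lambda_1s-\kappa m_s}\,dm_s-e^{-\lambda_1t}\varphi(m_t),
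\qquad \varphi(m):=e^{-\kappa m}(1-e^{-\delta m}).
\tag{1}
$$
Since $s\ge m_s$, the first term satisfies
$$
c\int_0^te^{-\lambda_1s-\kappa m_s}\,dm_s\le B(m_t),\qquad B(m):=c\int_0^me^{-\lambda_0z}\,dz,
\tag{2}
$$
with equality if all the shirking comes first.

Let $R=B/\varphi$. This ratio is positive on $(0,\infty)$ and extends continuously to $R(0)=c/\delta<1$. Define $\tau^*>0$ by
$$
e^{-\lambda_1\tau^*}=\max_{0\le m\le\tau^*}R(m).
\tag{3}
$$
There is exactly one solution. Indeed, the left side falls strictly from $1$ to $0$, while the right side is continuous and nondecreasing, starts below $1$, and is positive thereafter. Let $\bar s$ be the largest maximizer in (3).

By (1) and (2), $G(a,\tau^*)\le\varphi(m)[R(m)-e^{-\lambda_1\tau^*}]$ with $m=m_{\tau^*}$. This proves the following.

**Proposition 1 (Announced inspection).** *Every path $a$ satisfies $G(a,\tau^*)\le0$. Equality holds if the agent shirks on $[0,\bar s)$ and works on $[\bar s,\tau^*)$.*

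## 4 Recursive formulation

Describe a positive random time $T$ by its *discounted survival function*
$$
y(t)=e^{-\lambda_1t}\Pr(T>t).
$$
Integrals without limits are over $[0,\infty)$. Since $\mathbb Ee^{-\lambda_1T}=1-\lambda_1\int y$, minimizing the cost of the next inspection amounts to the problem
$$
\text{maximize }\int y\qquad\text{subject to}\qquad \mathbb E\,G(a,T)\le0\ \text{ for every path }a .
\tag{4}
$$
A *countable relaxation* of (4) keeps only countably many of the constraints.

**Proposition 2 (One cycle).** *Suppose that $T^*$ is feasible in (4) and solves a countable relaxation. Then independent gaps distributed as $T^*$ form an optimal policy. Under any optimal policy, the conditional law of each gap, given the earlier dates, almost surely solves that relaxation.*

## 5 Optimal timing of perfect inspections

### 5.1 Innovation: $\lambda_G>\lambda_B$

**Theorem 1 (BK; periodic perfect inspections).** *Let $\delta=\infty$ and $\lambda_G>\lambda_B$. The policy $T_n=n\tau^*$ is optimal. When $u_0\ge u_1$, no other policy is optimal, and $U_0e^{-\lambda_0\tau^*}=U_0-U_1$.*

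The constraint against shirking forever weights $y(t)$ in proportion to $e^{-\kappa t}$. Think of this weight as the price of leaving the agent uninspected at time $t$. When $\kappa<0$, the price rises over time. The principal therefore buys all the early dates and none of the late ones, which amounts to a fixed inspection date.

### 5.2 Maintenance: $\lambda_B>\lambda_G$

**Theorem 2 (BK; random perfect inspections).** *Let $\delta=\infty$ and $\lambda_B>\lambda_G$. The unique optimal policy has independent exponential gaps with rate $c=\lambda_0(U_0-U_1)/U_1$.*

Now late dates are the cheap ones. The principal's use of them is limited by the agent's option to start shirking late, and this constraint binds at every starting time.

## 6 Optimal timing of imperfect inspections

**Theorem 3 (BK; imperfect inspections).** *Let $2\lambda_G-\lambda_B+r<\delta<\infty$. There is a threshold $\bar\lambda_B>\lambda_G$, depending only on $(\lambda_G,\delta,r,u_0,u_1)$, with the following properties.*

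*(i) For $\lambda_B\le\bar\lambda_B$, the policy $T_n=n\tau^*$ is optimal. There is also a number $\bar t>0$, depending only on the parameters, such that every optimal policy has $T_n-T_{n-1}\ge\bar t$ almost surely for all $n$.*

*(ii) For $\lambda_B>\bar\lambda_B$, the optimal policy is unique, and its gaps are independent and identically distributed. A gap equals $\hat\tau$ with probability $\pi^*\in(0,1)$. Otherwise it equals $\hat\tau$ plus an exponential time with rate $\gamma^*$. Here $\pi^*$ is given by (11), and*
$$
e^{-\delta\hat\tau}=\frac{\kappa}{\kappa+\delta},\qquad
\frac{\gamma^*U_0}{\lambda_0+\gamma^*}-\frac{\gamma^*U_1}{\lambda_0+\delta+\gamma^*}=U_0-U_1 .
\tag{5}
$$

### 6.1 Periodic imperfect inspections

Evidence now takes time to accumulate, so the earliest dates are always cheap. If $\kappa\le0$, the price of leaving the agent uninspected rises forever. If $\kappa>0$, it rises at least until $\hat\tau$. The periodic policy is optimal when $\kappa\le0$, and also when $\kappa>0$ and $\tau^*\le\hat\tau$.

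### 6.2 Random imperfect inspections

Suppose that $\kappa>0$ and $\tau^*>\hat\tau$. Adding the constraints against starting to shirk after $\hat\tau$ makes the combined price constant from $\hat\tau$ onward. The principal buys every date before $\hat\tau$, and the binding constraints determine the rest of the distribution. A single formula, (14), handles both sides of the threshold when $\kappa>0$.

## 7 Conclusion

The characterization of Ball and Knoepfle follows from the shapes of two functions. The ratio $R$ determines whether a candidate policy deters shirking. The price of leaving the agent uninspected determines whether any other policy is cheaper. Their comparative statics and their extension to recoverable evidence are separate results and are not treated here.

## Appendix A: Main proofs

### A.1 Preliminaries

**Notation.** Let
$$
\alpha=\lambda_0+c=\lambda_1u_0/u_1,\qquad \beta=\lambda_0+\delta,\qquad q=c/\delta .
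$$
For finite $\delta$, Assumptions 1 and 2 give $\lambda_0<\alpha<\beta$ and $0<q<1$. The hypothesis of Theorem 3 reads $\delta+\kappa>\lambda_1$. The discounted survival function of a candidate $T^*$ is denoted by $y^*$.

**Deviations.** Let $\delta<\infty$. By (1), $G(a,\cdot)$ is absolutely continuous, vanishes at $0$, and has derivative $O(e^{-rt})$. Fubini's theorem gives
$$
\mathbb E\,G(a,T)=\int K_a\,y,\qquad K_a(t):=e^{\lambda_1t}\,\partial_tG(a,t).
\tag{6}
$$
Call $K_a$ the *weight* of $a$. By (1), shirking forever has the weight
$$
k(t)=ce^{-\kappa t}-\varphi'(t)+\lambda_1\varphi(t)=\alpha e^{-\kappa t}-\beta e^{-(\kappa+\delta)t}.
\tag{7}
$$
Shirking until $s$ and then working has weight $k(t)$ before $s$ and $\lambda_1\varphi(s)$ afterward. Working until $s$ and then shirking has weight $0$ before $s$ and $k(t-s)$ afterward.

**Lemma 1 (Comparison).** *Let $K(t)e^{-\lambda_1t}$ be integrable, let $\bar t>0$, and let $T^*\ge\bar t$ almost surely. Suppose that, for some constant $\ell$,*

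- *$K<\ell$ on $[0,\bar t)$;*
- *$K\ge\ell$ on $[\bar t,\infty)$, with equality at those points where $y^*>0$;*
- *$v:=\int Ky^*\ge0$.*

*Then every $T$ with $\int Ky\le v$ has $\int y\le\int y^*$. Equality requires $\int Ky=v$ and $T\ge\bar t$ almost surely.*

*Proof.* Since $0\le y(t)\le e^{-\lambda_1t}$,
$$
\ell\int y=\int Ky+\int(\ell-K)y\ \le\ v+\int_0^{\bar t}(\ell-K(t))e^{-\lambda_1t}\,dt=\ell\int y^* .
$$
The expression after the inequality is positive, so $\ell>0$. Equality forces $\int Ky=v$ and $\Pr(T>t)=1$ for almost every $t<\bar t$. ∎

**Lemma 2 (Monotonicity).** *Let $\delta<\infty$ and $\delta+\kappa>\lambda_1$.*

*(a) $R$ is strictly increasing near $0$, and on all of $[0,\infty)$ if $\kappa>0$.*

*(b) $k$ is strictly increasing on $[0,\infty)$ if $\kappa\le0$, and on $[0,\hat\tau]$ if $\kappa>0$.*

*Proof.* The number $1/R(m)$ is the average of $\varphi'/B'$ over $[0,m]$ with respect to the positive density $B'$. We have $\varphi'(m)/B'(m)=e^{\lambda_1m}[(\kappa+\delta)e^{-\delta m}-\kappa]/c$, whose derivative is
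$$
-\frac{e^{\lambda_1m}}{c}\Big[\delta(\delta+\kappa-\lambda_1)e^{-\delta m}+\kappa\lambda_1(1-e^{-\delta m})\Big].
$$
This is negative near $0$, and everywhere if $\kappa>0$. Part (a) follows.

For (b), note that $k'(t)=e^{-\kappa t}[\beta(\kappa+\delta)e^{-\delta t}-\alpha\kappa]$. If $\kappa\le0$, this is positive because $\kappa+\delta>0$. If $\kappa>0$ and $t\le\hat\tau$, the bracket is at least $(\beta-\alpha)\kappa>0$. ∎

### A.2 Proof of Proposition 2

Let $x=\mathbb Ee^{-\lambda_1T^*}\in(0,1)$. The proposed policy costs $\sum_{n\ge1} x^n<\infty$. We may therefore restrict attention to policies of finite cost, for which $T_n\to\infty$ almost surely. The definition of $G$ telescopes to
$$
U(A)-U_1=U_1\lim_{N\to\infty}\sum_{n=1}^N\mathbb E\big[p_{T_{n-1}}(A)D_{T_{n-1}}(A)\,G(a^n,T_n-T_{n-1})\big].
\tag{8}
$$
Passing to the limit is justified by $D_t\le e^{-rt}$. Always working yields $U_1$. Under the proposed policy, every term in (8) is nonpositive, so working is a best response.

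Now take any policy that induces work. Fix $n$ and a path $a$ from the relaxation. The agent could follow $a$ in cycle $n$ whenever its conditional expected gain is positive, and work at all other times. By (8), that event has probability zero.

There are countably many such pairs $(n,a)$, so almost surely the conditional law of each gap is feasible in the relaxation. Hence
$$
\mathbb E\big[e^{-\lambda_1(T_n-T_{n-1})}\mid T_1,\dots,T_{n-1}\big]\ge x ,
$$
and by induction $\mathbb Ee^{-\lambda_1T_n}\ge x^n$. The cost is at least $\sum_{n\ge1} x^n$, with equality only if every conditional bound is almost surely tight. ∎

### A.3 Proof of Theorem 3

**Innovation.** Suppose that $\kappa\le0$. Take $T^*=\tau^*$, which is feasible by Proposition 1. By Lemma 2, $\bar s>0$ and $k$ is strictly increasing. Keep a single constraint, chosen as follows.

If $\bar s=\tau^*$, keep the constraint against shirking forever. Let $K=k$ and $\ell=k(\tau^*)$.

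If $\bar s<\tau^*$, keep the constraint against shirking until $\bar s$ and then working. Let $K$ be its weight and let $\ell=\lambda_1\varphi(\bar s)$. On $[0,\tau^*]$, the function $B-e^{-\lambda_1\tau^*}\varphi$ has an interior maximum at $\bar s$. Therefore
$$
\varphi'(\bar s)=ce^{\lambda_1\tau^*-\lambda_0\bar s}>ce^{-\kappa\bar s}.
\tag{9}
$$
By (7), this says that $k(\bar s)<\ell$. So $K<\ell$ before $\bar s$, and $K=\ell$ from then on.

In both cases $\int Ky^*=0$ by Proposition 1. Lemma 1, with $\bar t=\bar s$, shows that $\tau^*$ solves the relaxation and that every solution has $T\ge\bar s$.

**Maintenance: the candidate.** Suppose from now on that $\kappa>0$. Since $R$ is increasing, (3) becomes $R(\tau^*)=e^{-\lambda_1\tau^*}$. For $t>0$, the gain from shirking throughout therefore satisfies
$$
h(t):=G(\mathbf 0,t)=\varphi(t)\big[R(t)-e^{-\lambda_1t}\big],\qquad \operatorname{sign}h(t)=\operatorname{sign}(t-\tau^*).
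\tag{10}
$$

If $\tau^*\le\hat\tau$, take $T^*=\tau^*$, which is feasible by Proposition 1.

If $\tau^*>\hat\tau$, then $q=R(0)<e^{\lambda_1\hat\tau}R(\hat\tau)<1$. So there is a unique $\pi^*\in(0,1)$ with
$$
\pi^*+(1-\pi^*)q=e^{\lambda_1\hat\tau}R(\hat\tau).
\tag{11}
$$
The second equation in (5) rearranges to $\alpha/(\lambda_0+\gamma^*)=\beta/(\beta+\gamma^*)$, that is, to $\gamma^*=q(\beta+\gamma^*)$. It has a unique positive solution. Let $T^*$ have the law described in part (ii), so that
$$
y^*(t)=(1-\pi^*)e^{-\lambda_1t-\gamma^*(t-\hat\tau)}\qquad\text{for }t\ge\hat\tau .
$$

To check that $T^*$ is feasible, fix any path $a$ and put $m=m_{\hat\tau}\le\hat\tau$. By (1),
$$
\mathbb E\,G(a,T^*)=c\int_0^\infty y^*e^{-\kappa m_t}\,dm_t-\pi^*e^{-\lambda_1\hat\tau}\varphi(m)-\gamma^*\int_{\hat\tau}^\infty y^*\varphi(m_t)\,dt .
$$
By (2), the interval $[0,\hat\tau]$ contributes at most $B(m)$ to the first term. For the rest of that term, use the identity $ce^{-\kappa z}=q[\varphi'(z)+(\kappa+\delta)\varphi(z)]$ and the bounds $dm_t\le dt$ and $0\le\varphi\le1$. Integrating by parts gives
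$$
\begin{aligned}
c\int_{\hat\tau}^\infty y^*e^{-\kappa m_t}\,dm_t
&\le q\int_{\hat\tau}^\infty y^*\,d\varphi(m_t)+q(\kappa+\delta)\int_{\hat\tau}^\infty y^*\varphi(m_t)\,dt\\
&=-q\,y^*(\hat\tau)\varphi(m)+q(\beta+\gamma^*)\int_{\hat\tau}^\infty y^*\varphi(m_t)\,dt .
\end{aligned}
\tag{12}
$$
Since $q(\beta+\gamma^*)=\gamma^*$, the integrals of $y^*\varphi(m_t)$ cancel. By (11), what remains is
$$
\mathbb E\,G(a,T^*)\le B(m)-R(\hat\tau)\varphi(m)=\varphi(m)\big[R(m)-R(\hat\tau)\big]\le0 .
$$
Thus $T^*$ is feasible. Every step holds with equality if the agent shirks forever, or if he works until some $s\ge\hat\tau$ and shirks afterward.

**Maintenance: optimality.** Let $\tau=\min\{\tau^*,\hat\tau\}$. Keep the constraints against working until $s$ and then shirking:
$$
J(s):=\int_s^\infty k(t-s)\,y(t)\,dt\le0,\qquad s\ge0 .
$$
Since $J$ is continuous, rational $s$ suffice, so this is a countable relaxation. Each candidate has $J(0)=0$ and $J=0$ on $[\tau,\infty)$. For the random candidate, this was just shown. For the periodic candidate, $J(0)=h(\tau^*)=0$ and $y^*$ vanishes on $[\tau,\infty)$.

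Define
$$
K(t)=k(t)+\kappa e^{-\kappa\tau}\int_0^{(t-\tau)^+}k(z)\,dz .
$$
Both $k$ and $y$ are integrable, so $K$ is bounded and Fubini's theorem gives
$$
\int Ky=J(0)+\kappa e^{-\kappa\tau}\int_\tau^\infty J(s)\,ds\ \le\ 0=\int Ky^* .
\tag{13}
$$
For $t<\tau$, Lemma 2 gives $K(t)=k(t)<k(\tau)$. For $t\ge\tau$, substitute (7). The terms in $\alpha$ cancel, leaving
$$
K(t)-k(\tau)=\beta e^{-\kappa\tau}\big(e^{-\delta\tau}-e^{-\delta\hat\tau}\big)\big(1-e^{-(\kappa+\delta)(t-\tau)}\big).
\tag{14}
$$
This is nonnegative, and it vanishes identically if $\tau=\hat\tau$. Lemma 1 therefore applies to either candidate, with $\ell=k(\tau)$ and $\bar t=\tau$. The candidate solves the relaxation, and every solution has $T\ge\tau$ and equality in (13).

**Uniqueness.** Let $\tau^*>\hat\tau$, and let $y$ solve the relaxation. Equality in (13) forces $J=0$ on $[\hat\tau,\infty)$. Write
$$
P_\nu(s)=\int_s^\infty e^{-\nu(t-s)}y(t)\,dt\qquad(\nu>0).
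$$
This function is locally absolutely continuous, with $P_\nu'=\nu P_\nu-y$ almost everywhere. By (7), $J=0$ means that $\alpha P_\kappa=\beta P_{\kappa+\delta}$. Call this common value $W$. Almost everywhere on $[\hat\tau,\infty)$,
$$
W'=\kappa W-\alpha y=(\kappa+\delta)W-\beta y .
$$
Hence $y=\delta W/(\beta-\alpha)$ and $W'=[\kappa-\alpha\delta/(\beta-\alpha)]W$.

So $y$ is a multiple of a fixed exponential on $[\hat\tau,\infty)$, and the same holds for $y^*$. The two functions agree before $\hat\tau$ and have the same integral, so the multiples coincide. By right-continuity, $y=y^*$ everywhere.

**Threshold $\bar\lambda_B$.** By Proposition 2, the conclusion of (ii) holds if $\kappa>0$ and $\tau^*>\hat\tau$, and the conclusion of (i) holds otherwise. It remains to express this division as a threshold.

Fix $(\lambda_G,\delta,r,u_0,u_1)$, which also fixes $\alpha$. The values $\lambda_0>\lambda_1$ allowed by the hypotheses form a possibly empty open interval $I$, given by $\lambda_0<\alpha<\lambda_0+\delta$ and $\lambda_0+\delta>2\lambda_1$. By (7),
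$$
h(t)=\alpha\int_0^te^{-\lambda_0s}\,ds+e^{-(\lambda_0+\delta)t}-1 .
$$
For $t>0$ this is strictly decreasing in $\lambda_0$, so (10) shows that $\tau^*$ is increasing on $I$. Meanwhile, $\hat\tau$ is continuous and decreasing in $\lambda_0$, and it tends to infinity as $\lambda_0\downarrow\lambda_1$. The set
$$
\Lambda=\{\lambda_0\in I:\hat\tau<\tau^*\}=\{\lambda_0\in I:h(\hat\tau)<0\}
$$
is therefore open, upward closed in $I$, and bounded away from $\lambda_1$.

If $\Lambda$ is nonempty, take $\bar\lambda_B=\inf\Lambda-r>\lambda_G$. Otherwise take $\bar\lambda_B=\lambda_G+\alpha$, which exceeds every admissible $\lambda_B$. ∎

### A.4 Proofs of Theorems 1 and 2

Let $\delta=\infty$, so that $\varphi(0)=0$ and $\varphi(m)=e^{-\kappa m}$ for $m>0$. The three deviations in Section A.1 keep their weights, now with $k(t)=\alpha e^{-\kappa t}$. The only other change is that $G(a,\cdot)$ drops by $e^{-\lambda_1s}$ just after the time $s$ at which shirking begins. This subtracts $y(s)$ from the expectation in (6).

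**Theorem 1.** Here $\bar s>0$ because $R(0)=0$, and $k$ is strictly increasing because $\kappa<0$. The innovation step of Section A.3 applies with $v=1$ in Lemma 1. By Proposition 2, the periodic policy is optimal.

If $\bar s<\tau^*$, then (9) gives $-\kappa>c$. This is equivalent to $\alpha<\lambda_1$, and hence to $u_0<u_1$. So $u_0\ge u_1$ implies $\bar s=\tau^*$. Every solution of the relaxation then has $T\ge\tau^*$ and the same cost as $\tau^*$, which forces $T=\tau^*$. Finally, (3) becomes $B(\tau^*)=e^{-\lambda_0\tau^*}$, which rearranges to the stated formula. ∎

**Theorem 2.** Let $T^*$ be exponential with rate $c$, so that $\int y^*=1/(\lambda_1+c)$. By (1),
$$
\mathbb E\,G(a,T^*)=c\int y^*(t)e^{-\kappa m_t}\big[1-a_t-\mathbf 1\{m_t>0\}\big]\,dt\le0,
$$
because $a_t=1$ for almost every $t$ with $m_t=0$. Thus $T^*$ is feasible.

The constraints against working until $s$ and then shirking read $\alpha P_\kappa(s)\le y(s)$. Rational $s$ suffice, by right-continuity. Integrating $P_\kappa'=\kappa P_\kappa-y$ gives
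$$
\int y=P_\kappa(0)+\kappa\int P_\kappa\le\frac1\alpha\Big(1+\kappa\int y\Big).
$$
Hence $\int y\le1/(\alpha-\kappa)=1/(\lambda_1+c)$.

Equality forces $\alpha P_\kappa(0)=1$ and $y=\alpha P_\kappa$ almost everywhere. Then $P_\kappa'=-(\lambda_1+c)P_\kappa$, so $y=y^*$. Proposition 2 completes the proof. ∎
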